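\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\title{Exact Bound States of a Covariant Bi-Local Field\\ in AdS${}_5$ Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yukawa's bi-local field describes two relativistic particles joined by a spring. Aouda, Naka and Toyoda placed it in AdS${}_5$ in order to compare it with the bi-local collective field of the $O(N)$ vector model. To make its constraints compatible, they gave up covariance and the motion in the fifth dimension. We show that neither step is necessary. Exactly one two-parameter family of potentials admits a covariant second-order subsidiary condition, and we determine all its bound states at arbitrary curvature and spring constant. Their energies are given by a single Sturm--Liouville problem. Above a sharp threshold for the intercept, there is one unitary multiplet for each spin and radial quantum number. The spectrum tends to linear Regge trajectories in the flat limit, and the spring constant seen on a brane scales as $e^{-4ky}$. When the spring constant vanishes in AdS units, the energies and wave functions of all even spins converge to those of the collective field of $N$ free bulk scalars. A mass gap shows that the massless higher-spin tower is not reached for any parameters in the unitary range.
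\end{abstract}

\section{Introduction}

The duality between $O(N)$ vector models and higher-spin gauge theories in AdS spacetime \cite{KP} can be formulated in terms of the singlet
\begin{align}
 \Phi(x_1,x_2)=\sum_{I=1}^N\phi^I(x_1)\phi^I(x_2), \label{collective}
\end{align}
called the bi-local collective field \cite{collective}. For free massless $\phi^I$ on the boundary, its states form the Flato--Fronsdal tower of massless bulk fields \cite{FF}. For free $\phi^I$ in the bulk, they form the double-twist towers of a generalized free field \cite{GFF}.

A much older bi-local field is that of Yukawa \cite{Yukawa}. In its modern form it is the wave function of a covariant two-body oscillator, subject to a subsidiary condition that removes the timelike excitations \cite{oscillator}. Following work on a shock-wave background \cite{KN}, Aouda, Naka and Toyoda \cite{ANT} put this system in a warped slice of AdS${}_5$. They found that the spring softens toward the infrared brane, where a scalar field resembling (\ref{collective}) remains. Their derivation freezes the relative motion along the fifth coordinate $y$ by a non-covariant term, approximates the geodesic interval, and drops the kinetic term of $y$. What is finally solved is a flat four-dimensional oscillator on each brane.

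Several treatments of two bodies in (anti-)de Sitter spacetime have appeared since. Kanda and Okano \cite{KO} derived a covariant fourth-order bi-local equation in de Sitter space, but not its spectrum. Duviryak \cite{Duviryak} integrated classical models with time-asymmetric interactions. Two-body spectra in AdS have been obtained in the non-relativistic limit \cite{MZ}, at large spin \cite{KM}, and through second post-Newtonian order \cite{LW}, and the 't~Hooft model has been studied in two dimensions \cite{Betzios}. The common difficulty is that the center of mass does not separate in curved space, even non-relativistically \cite{SS}. To our knowledge, Yukawa's oscillator has not been formulated and solved in AdS without approximation.

This paper supplies such a formulation and its solution. In AdS${}_5$ of unit radius, let $\kappa^2$ be the spring constant and $\omega$ the constant term of the potential. The lowest energies $\Delta$ of the spin-$s$ multiplets then turn out to be the values for which
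\begin{align}
 -\psi''+\left[\frac{(s+1)^2-\frac14}{\sinh^2\rho}+\kappa^2\sinh^2\rho+\omega+4\right]\psi
 =\frac{(\Delta+s-1)(\Delta-s-3)}{4\cosh^2(\rho/2)}\,\psi
\end{align}
has a regular decaying solution on $\rho>0$. Two ideas are borrowed from other fields. One is the use of zero modes of a second-order intertwining operator, known from two-dimensional supersymmetric quantum mechanics \cite{CIN}. The other is the spectral symmetry of the confluent Heun equation, known from black-hole perturbation theory \cite{Heun}. We prove the versions that we need.

In section 2 we find the potentials that admit a subsidiary condition. In section 3 we determine the bound states and the range in which they are unitary. Section 4 treats the flat limit, the dependence on the brane, and the relation to (\ref{collective}). Section 5 contains a summary and the limitations of the result. The longer proofs are given in three appendices.

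\section{A covariant bi-local system in AdS${}_5$ spacetime}

We work in AdS${}_{d+1}$ with $d\ge3$, the case of interest being $d=4$. The radius $l=k^{-1}$ is set to one until section 4. The warped metric is
\begin{align}
 ds^2=e^{-2y}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2=\frac{\eta_{\mu\nu}dx^\mu dx^\nu+dz^2}{z^2},\qquad z=e^{y}.
\end{align}
Two points have the single invariant
\begin{align}
 u=\cosh\sqrt{2\sigma}=\frac{z_1^2+z_2^2+\bar x^2}{2z_1z_2},\qquad \bar x=x_1-x_2, \label{u}
\end{align}
where $\sigma$ is the geodesic interval. We take the action of \cite{ANT} without its non-covariant term, and leave the potential free:
\begin{align}
 S=\frac12\int d\tau\sum_{i=1}^2\left\{e_i^{-1}g_{MN}\dot x_i^M\dot x_i^N-e_iU(u)\right\},\qquad (x^M)=(x^\mu,y).
\end{align}
The einbeins impose $p_i^2+U=0$. Up to normalization, the sum and the difference of these constraints become the operators
\begin{align}
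 H=-\bar\Box+U(u),\qquad T=\Box_1-\Box_2,\qquad\mbox{where}\quad \bar\Box=\tfrac12(\Box_1+\Box_2).
\end{align}

In flat spacetime $T$ is proportional to $P\cdot\bar p$, with $P$ and $\bar p$ the total and relative momenta. It does not commute with the potential $\kappa^2\bar x^2$, and one imposes only its annihilation part $P\cdot(\bar p-i\kappa\bar x)$. This differs from $T$ by an invariant first-order operator that is odd under $1\leftrightarrow2$.

In AdS, the stabilizer of a generic pair of points fixes only the direction of the connecting geodesic at each end. Invariant vector fields are therefore combinations of
\begin{align}
 V_i=\nabla_iu\cdot\nabla_i\qquad(i=1,2)
\end{align}
with coefficients depending on $u$. Hence the most general odd invariant operator with principal part $T$ is
\begin{align}
 T^{(+)}=T+2w(u)(V_1-V_2). \label{ansatz}
\end{align}
We call $H$ and $T^{(+)}$ compatible if $[T^{(+)},H]=R\,T^{(+)}+R'H$ for some differential operators $R,R'$ of order at most one. This requirement determines the model (Appendix A).

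\medskip\noindent
{\bf (I)} {\it Smooth functions $U$ and $w$ give compatible operators if and only if $w$ is a constant $\kappa$ and}
\begin{align}
 U=\kappa^2(u^2-1)-\kappa u+\omega \label{U}
\end{align}
{\it for a constant $\omega$. In this case}
\begin{align}
 T^{(+)}=e^{-\kappa u}\,T\,e^{\kappa u},\qquad T^{(+)}H=(H+2\kappa u)\,T^{(+)}. \label{intertwine}
\end{align}

The potential $2\kappa^2\sigma+\omega$ of \cite{ANT} is not of this form, so no covariant condition (\ref{ansatz}) is compatible with it. With the radius restored, (\ref{U}) reads $\kappa^2l^2(u^2-1)-\kappa u+\omega$ with $u=\cosh(\sqrt{2\sigma}/l)$. As $l\to\infty$ it tends to $2\kappa^2\sigma+\omega-\kappa$, and $T^{(+)}$ tends to the flat annihilation part. The two potentials are thus different continuations of the same flat oscillator.

From now on $\kappa>0$, and the bi-local field obeys
\begin{align}
 H\Psi=0,\qquad T^{(+)}\Psi=0. \label{eqs}
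\end{align}
For $F=e^{\kappa u}\Psi$ these equations become
\begin{align}
 (\bar\Box-\kappa B-\omega)F=0,\qquad TF=0, \label{Feqs}
\end{align}
where
\begin{align}
 B=[\bar\Box,u]-u=V_1+V_2+d\,u,\qquad [T,B]=2uT. \label{B}
\end{align}
The last relation says that $B$ is a first-order symmetry of the equation $TF=0$. It plays the role that the dilatation of the relative coordinate has in flat spacetime.

\section{The bound states of the bi-local system}

The operators in (\ref{eqs}) commute with $so(2,d)$. The positive-energy solutions can therefore be classified by their lowest-weight vectors, or primaries. Let $(\vartheta,r,\hat n)$ be global coordinates with time $\vartheta$. The substitution
\begin{align}
 z=\frac{e^{-i\vartheta}}{\cosh r},\qquad x=e^{-i\vartheta}\tanh r\;\hat n \label{global}
\end{align}
turns the Euclidean metric $(dx^2+dz^2)/z^2$ into that of global AdS. The energy becomes the degree of homogeneity in $(x,z)$, and the lowering operators become the translations of $x$. A primary of energy $\Delta$ is thus a homogeneous function of $(z_1,z_2,\bar x)$, which we study for real $z_i>0$ and $\bar x\in\mathbb R^d$. Only one vector is available, so only symmetric traceless representations of $SO(d)$ occur. A primary of weight $(\Delta,s)$ has the form
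\begin{align}
 \Psi=h_s(\bar x)\,(z_1z_2)^{(\Delta-s)/2}e^{-\kappa u}f(q,t),\qquad
 q=\frac{\bar x^2}{2z_1z_2},\quad t=\log\frac{z_1}{z_2}, \label{primary}
\end{align}
where $h_s$ is a homogeneous harmonic polynomial of degree $s$ and $u=q+\cosh t$.

We call a non-zero solution (\ref{primary}) a {\it bound primary} if it meets two conditions. First, $(z_1z_2)^{-\Delta/2}\Psi$ is a Schwartz function of the relative coordinates $(t,\bar x/\sqrt{z_1z_2})\in\mathbb R^{d+1}$. This corresponds to the usual requirement on the flat oscillator at imaginary relative time. Second, $\mathrm{Re}\,\Delta\ge d/2$, which is the standard boundary condition for the system as a whole. We do not assume that $\Delta$ is real.

Since $H$ is elliptic in Euclidean signature, $f$ is real analytic on $q\ge0$. Its even and odd parts in $t$ are separately solutions, and we speak accordingly of even and odd primaries. We use the abbreviations
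\begin{align}
 \nu=\Delta-\frac d2,\quad a=s+\frac d2,\quad \gamma=a-1,\quad p=\frac{a-\nu}2,\quad \mu^2=\omega+\frac{d^2}4,
\end{align}
where $\mu^2$ may be negative.

Inserting (\ref{primary}) in $\Box_i=(z_i\partial_{z_i})^2-d\,z_i\partial_{z_i}+z_i^2\partial_{\bar x}^2$, we find that the operators of (\ref{Feqs}) act on $f$ as
\begin{align}
 \Box_{1,2}+\tfrac14d^2&=(q\partial_q+p\mp\partial_t)^2+2e^{\pm t}(q\partial_q^2+a\partial_q),\\
 B&=2q(q\partial_q+p)+2\sinh t\,\partial_t+2\cosh t\,(2q\partial_q+a).
\end{align}
For $f=\sum_jq^jf_j(t)$, the subsidiary condition $TF=0$ becomes
\begin{align}
 (j+1)(j+a)\sinh t\,f_{j+1}=(j+p)f_j'. \label{recursion}
\end{align}
Thus the whole wave function is determined by $g(t)=f(0,t)$, its value when the particles are separated only along $y$. We evaluate the wave equation at $q=0$ and eliminate $f_1$ by (\ref{recursion}). The result is a closed ordinary differential equation,
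\begin{align}
 Ag\equiv g''+2p\coth t\;g'+(p^2-\mu^2)g-2\kappa\left(\sinh t\;g'+a\cosh t\;g\right)=0. \label{A}
\end{align}
In the variable $v=\sinh^2(t/2)$ this is a confluent Heun equation. As $v\to\infty$, one solution behaves like a power of $v$, and every independent solution grows like a power times $e^{2\kappa\cosh t}$ \cite{Olver}. For a bound primary, $g$ must be the first solution. We call a function of $v$ {\it tempered} if it is analytic on $[0,\infty)$ and each of its derivatives is polynomially bounded there. An even bound primary therefore gives a tempered solution of (\ref{A}).

For the converse we use the distributions
\begin{align}
 \beta_{\alpha,\alpha'}(\lambda)=\frac{\lambda_+^{\alpha-1}(1-\lambda)_+^{\alpha'-1}}{\Gamma(\alpha)\Gamma(\alpha')},\qquad
 \langle\beta_{\alpha,\alpha'},\lambda^j\rangle=\frac{(\alpha)_j}{\Gamma(\alpha+\alpha'+j)}. \label{beta}
\end{align}
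They are supported on $[0,1]$, have finite order, and are entire in $(\alpha,\alpha')$. Given a tempered solution $g(v)$, we form the Dirichlet average \cite{Carlson}
\begin{align}
 f(q,t)=\Gamma(a)\left\langle\beta_{p,a-p}(\lambda),\;g\!\left(v+\tfrac12\lambda q\right)\right\rangle. \label{f}
\end{align}
Its Taylor coefficients are $f_j=\frac{(p)_j}{j!\,(a)_j}(\frac12\partial_v)^jg$. They satisfy (\ref{recursion}) because $\partial_t=\frac12\sinh t\,\partial_v$, so $TF=0$. By (\ref{B}), $T$ also annihilates $(\bar\Box-\kappa B-\omega)F$. This function vanishes at $q=0$ by (\ref{A}), and hence everywhere by (\ref{recursion}) and analyticity. Finally, all derivatives of $f$ are polynomially bounded in $u$, so the factor $e^{-\kappa u}$ gives the Schwartz property. Therefore (\ref{f}) defines an even bound primary.\footnote{The function $g$ extends analytically to $v\notin(-\infty,-1]$, and its argument in (\ref{f}) runs from $(\cosh t-1)/2$ to $(u-1)/2$. Through (\ref{global}), $\Psi$ is thus an analytic solution in Lorentzian AdS on the region $|\vartheta_1-\vartheta_2|<\pi$, $u>-1$.}

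Equation (\ref{A}) is not a self-adjoint problem for $\Delta$, and the regularity condition at $t=0$ degenerates for special values of $p$. Both difficulties are removed in Appendix B. There we prove that (\ref{A}) has a non-zero tempered solution exactly when $\Lambda=\nu^2-\gamma^2$ is an eigenvalue of
\begin{align}
 -\psi''+\left[\frac{\gamma^2-\frac14}{\sinh^2\rho}+\kappa^2\sinh^2\rho+\mu^2\right]\psi=\frac{\Lambda}{4\cosh^2(\rho/2)}\,\psi, \label{radial}
\end{align}
with $\psi\sim\rho^{\gamma+1/2}$ at $\rho=0$ and $\psi\to0$ at infinity. This problem is self-adjoint, and its spectrum consists of simple eigenvalues $\Lambda_{0,s}<\Lambda_{1,s}<\cdots$ tending to infinity (Appendix C).

It remains to consider odd primaries. The exponents of (\ref{A}) at $t=0$ are $0$ and $1-2p=\nu-\gamma$, so an odd analytic $g$ requires $\nu-\gamma$ to be a positive odd integer. The substitution
\begin{align}
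 g=(\sinh t)^{\nu-\gamma}\,\tilde g \label{swap}
\end{align}
reproduces (\ref{A}) with $p\to1-p$ and $a\to\nu+1$, that is, with $\gamma$ and $\nu$ interchanged. The function $\tilde g$ is even and tempered. It gives an even bound primary of weight $(\Delta',s')=(s+d-1,\,s+\nu-\gamma)$. We have arrived at the main result.

\medskip\noindent
{\bf (II)} {\it Let $\kappa>0$ and $\omega\in\mathbb R$. An even bound primary of weight $(\Delta,s)$ exists if and only if}
\begin{align}
 (\Delta+s-1)(\Delta-s-d+1)=\Lambda_{n,s}\qquad\mbox{\it for some }n\ge0. \label{spectrum}
\end{align}
{\it For each $h_s$ it is unique up to a factor, and it is given by (\ref{primary}) and (\ref{f}). An odd bound primary can exist only if there is an even one with $s'\ge1$ and $\Delta'\le s'+d-2$.}
\medskip

We write $\Delta_{n,s}=d/2+\nu_{n,s}$ for the root of (\ref{spectrum}), and turn to unitarity. The module generated by a primary is an irreducible unitary representation $D(\Delta,s)$ if $\Delta>s+d-2$ for $s\ge1$, or if $\Delta>d/2-1$ for $s=0$. It is not unitary if $\Delta$ is non-real, or if $s\ge1$ and $\Delta<s+d-2$ \cite{unitarity}. The borderline $\Delta=s+d-2$ describes a massless gauge field, so we define the mass by
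\begin{align}
 M_{n,s}^2=(\Delta_{n,s}+s-2)(\Delta_{n,s}-s-d+2)=\Lambda_{n,s}+2s+d-3. \label{mass}
\end{align}

The potential in (\ref{radial}) increases with $s$ and with $\omega$, while the weight on the right is fixed. By the min-max principle, $\Lambda_{n,s}$ increases strictly with both. Moreover $\Lambda_{0,s}$ is continuous in $\omega$ and tends to $-\infty$ as $\omega\to-\infty$.

There are two values of $\omega$ at which $\Lambda_{0,0}$ is visibly positive. At $\omega=-d^2/4$ the potential in (\ref{radial}) is positive. At $\omega=-\kappa d-(d^2-1)/4$, the equation for $s=0$ has the nodeless solution
\begin{align}
 \psi=\frac{\tanh^{\gamma+1/2}(\rho/2)}{\cosh(\rho/2)}\,e^{-\kappa\cosh\rho},\qquad \Lambda_{0,0}=2d.
\end{align}
Hence each of the equations $\Lambda_{0,0}=-(d/2-1)^2$ and $\Lambda_{0,1}=-(d-1)$ has exactly one root in $\omega$, lying below both values. Below the first root the lowest scalar has a complex energy. Below the second, the lowest vector is not unitary. Let $\omega_c(\kappa)$ be the larger root. For $\omega>\omega_c$ and $s\ge1$ we have $\Lambda_{n,s}\ge\Lambda_{0,1}>-(d-1)$. Together with (\ref{mass}) and (II), this proves the following.

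\medskip\noindent
{\bf (III)} {\it The threshold satisfies $\omega_c(\kappa)<-\max\{d^2/4,\ \kappa d+(d^2-1)/4\}$. For $\omega<\omega_c$ the spectrum is not unitary. For $\omega>\omega_c$ there are no odd bound primaries, and the bound primaries generate the unitary representation}
\begin{align}
 \bigoplus_{n=0}^\infty\bigoplus_{s=0}^\infty D(\Delta_{n,s},s),\qquad\mbox{\it with}\quad M_{n,s}^2>2(s-1)\quad\mbox{\it for } s\ge1. \label{Hilbert}
\end{align}

One multiplet for each $(n,s)$ is the content of an oscillator with $d$ spatial directions. The subsidiary condition therefore removes exactly the timelike excitations, at any curvature. The multiplet $(n,s)$ has parity $(-1)^s$ under exchange of the particles.

On infinitely many curves in the $(\kappa,\omega)$ plane the eigenvalue problem is algebraic. For an integer $K\ge1$, set $P_{-1}=0$, $P_0=1$ and
\begin{align}
 P_{j+1}=\left[(K-j-\tfrac12)^2-\kappa(4j+2a)-\mu^2\right]P_j-4\kappa j(j+a-1)(K-j)P_{j-1}. \label{P}
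\end{align}
For $\omega>\omega_c$, the weight $(s+d-1+2K,\,s)$ occurs if and only if $P_K=0$ (Appendix B). In AdS${}_5$, for example, $\Delta=s+5$ occurs exactly when $\omega=-\frac{15}4-2\kappa(s+2)$. This is an instance of quasi-exact solvability \cite{QES}.

\section{The bi-local field in the flat, infrared and tensionless regimes}

A single estimate connects the flat and the tensionless regimes. Suppose that $m^2=\mu^2+4\kappa^2$ is positive, and take $m>0$. We show in Appendix C that
\begin{align}
 \nu_{n,s}^2=4\mu^2+4m\left(2n+s+\frac d2\right)+\left(2n+s+\frac d2\right)^2+\varepsilon_{n,s},\qquad
 0\le\varepsilon_{n,s}\le\kappa^2C_{n,s}(m). \label{bounds}
\end{align}
The function $C_{n,s}$ is finite and continuous for $m>1$, and is $O(m^{-2})$ at large $m$.

We restore the radius by $\kappa\to\kappa l^2$, $\omega\to\omega l^2$ and $M^2\to M^2l^2$. As $l\to\infty$ we have $m=2\kappa l^2+O(1)$ and $\varepsilon_{n,s}=O(1)$. At fixed $n$ and $s$, it follows that
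\begin{align}
 M_{n,s}^2=8\kappa\left(2n+s+\frac d2\right)+4\omega+O(l^{-2}).
\end{align}
These are the linear trajectories of Yukawa's oscillator, with slope $(8\kappa)^{-1}$. The flat model is free of tachyons for $\omega\ge-\kappa d$. By (III), every such model remains unitary at every radius.

Next we ask how the spring appears on a brane, by which we mean a surface of constant $y$. With $y=(y_1+y_2)/2$, put
\begin{align}
 \kappa_y=e^{-2ky}\kappa,\qquad k_y=e^{-ky}k. \label{kappay}
\end{align}
Then (\ref{u}) reads $u=\cosh k(y_1-y_2)+\frac12k_y^2\bar x^2$. The exponential factor common to all bound states is exactly
\begin{align}
 e^{-\kappa l^2u}=e^{-\kappa l^2\cosh k(y_1-y_2)}\;e^{-\kappa_y\bar x^2/2},
\end{align}
even when the particles lie on different branes. For $y_1=y_2$, we multiply $H$ by $e^{-2ky}$ so that its four-dimensional kinetic term is $\frac14P^2+\bar p^2$. The potential becomes
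\begin{align}
 e^{-2ky}U=\kappa_y^2\bar x^2\left(1+\tfrac14k_y^2\bar x^2\right)-\kappa_y\left(1+\tfrac12k_y^2\bar x^2\right)+e^{-2ky}\omega .
\end{align}
The coefficient of $\bar x^2$ is proportional to $e^{-4ky}$. The softening toward the infrared found in \cite{ANT} thus persists in the covariant theory, with (\ref{kappay}) in place of the approximate $\kappa_y=\kappa kL\,e^{-k(L+y)}$ obtained there for a slice of length $L$. However, the ratio $\kappa_y/k_y^2=\kappa l^2$ does not depend on $y$. The softening is a redshift, and the parameter that measures the tension is $\kappa l^2$.

We therefore set $l=1$ again and let $\kappa\to0$ at fixed $\omega>-d^2/4$. Take $\mu>0$ and put $\delta=d/2+\mu$, so that $\delta(\delta-d)=\omega$. The two-particle states of free scalars of this mass decompose as \cite{GFF}
\begin{align}
 D(\delta,0)\otimes D(\delta,0)=\bigoplus_{n,s\ge0}D(2\delta+2n+s,s). \label{product}
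\end{align}
If the $\phi^I$ in (\ref{collective}) are $N$ such bulk fields, the two-particle states created by $\Phi$ are the terms with even $s$, each taken once.

\medskip\noindent
{\bf (IV)} {\it As $\kappa\to0$ at fixed $\mu>0$, we have $\Delta_{n,s}\to2\delta+2n+s$ for all $n$ and $s$. The suitably normalized bound primaries converge, locally uniformly in the Euclidean region, to the primaries of (\ref{product}). In particular, the exchange-symmetric part of the bi-local field tends, multiplet by multiplet, to the collective field of $N$ free bulk scalars.}
\medskip

The convergence of $\Delta_{n,s}$ and of $g$ is proved in Appendix C. The limit of $g$ is proportional to the polynomial
\begin{align}
 g^{(0)}=c^{\,n}\,{}_2F_1\!\left(-\tfrac n2,\tfrac{1-n}2;\mu+1;c^{-2}\right),\qquad c=\cosh t. \label{g0}
\end{align}
By (\ref{f}), $f$ then converges to a polynomial of degree $n$ in $q$ and $c$. Hence $\Psi$ converges to $(z_1z_2)^\delta$ times a non-zero polynomial in $(z_1^2,z_2^2,\bar x)$. This limit solves (\ref{eqs}) with $\kappa=0$, which are the two Klein--Gordon equations $\Box_i\Psi=\omega\Psi$. The one-particle solutions of the form $z^\delta$ times a polynomial in $(z^2,x)$ constitute $D(\delta,0)$. The limit is therefore a primary in (\ref{product}), and its weight identifies it. This proves (IV).

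All spins survive in this limit. In \cite{ANT} only the scalars remained, because the normalization used there multiplies the spin-$s$ wave function by $\kappa_y^{s/2}$. The limit is not uniform in the spin, however. At fixed $n$ and $\kappa>0$ one has (Appendix C)
\begin{align}
 \Delta_{n,s}-s\sim\frac4{3^{3/4}}\sqrt{\kappa s}\qquad(s\to\infty). \label{largespin}
\end{align}

Finally, one may ask whether another tuning gives the collective field of the massless boundary vector model, as \cite{ANT} hoped. That field has $M^2=0$ at every even spin $s\ge2$. But (\ref{Hilbert}) gives $M^2_{n,s}>2(s-1)$ uniformly on the whole range $\kappa>0$, $\omega>\omega_c(\kappa)$. No sequence of parameters in this range makes even one field of spin $s\ge2$ massless in AdS units.

\section{Summary and discussion}

We have formulated Yukawa's bi-local oscillator in AdS${}_5$ with the full isometry group and with the motion of both particles in all five dimensions. The existence of a subsidiary condition fixes the potential to be (\ref{U}). The same condition reduces the two-body problem to one ordinary differential equation, although no center of mass is separated. The spectrum is given by (\ref{radial}) and (\ref{spectrum}), and the wave functions by (\ref{f}).

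Within this class of models, these results settle the question raised in \cite{ANT}. The spring does soften toward the infrared, and the tensionless system does become an $O(N)$ collective field, with all its spins. That field is built from free scalars in the bulk. The massless higher-spin tower is excluded by a gap of the order of the curvature.

Three limitations should be noted. First, we have worked in the complete spacetime, and have not imposed boundary conditions at the two ends of a Randall--Sundrum slice \cite{RS}. Second, unitarity in (III) means that the space of bound states is a sum of unitary representations, and so carries a positive invariant scalar product. We have not shown that this product is induced by an indefinite Gupta--Bleuler product on the unconstrained solutions. Third, the uniqueness in (I) concerns equal masses, a potential depending on the distance, and a second-order subsidiary condition. Momentum-dependent forces or spinning constituents might evade the mass gap, and we leave them open.

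\appendix

\section{Compatibility of the constraints}

As a function of either point, $u$ is linear in the embedding coordinates. Hence $\nabla_M\nabla_Nu=g_{MN}u$ and $(\nabla u)^2=u^2-1$. Together with $R_{MN}=-d\,g_{MN}$, this gives the operator identities
\begin{align}
 [\Box_i,u]=2V_i+(d+1)u,\qquad [\Box_i,V_i]=2u\Box_i+(1-d)V_i,
\end{align}
and consequently
\begin{align}
 [\Box_i,[\Box_i,u]]=2\{\Box_i,u\}+(d^2-1)u.
\end{align}
Since $\Box_1$ and $\Box_2$ commute, the mixed double commutators cancel in $[T,[\bar\Box,u]]$, which therefore equals $\{T,u\}$. Subtracting $[T,u]$ gives $[T,B]=2uT$, as stated in (\ref{B}).

For any function $W(u)$ we have $\Box_1W=\Box_2W$, so $[T,W]=2W'(V_1-V_2)$. Choose $W'=w$ and write $V=V_1+V_2$. Then
\begin{align}
 e^{W}T^{(+)}e^{-W}=T,\qquad e^WHe^{-W}=-\bar\Box+wV+\hat U,
\end{align}
where $\hat U=U+(\bar\Box W)-w^2(u^2-1)$. After this conjugation, the commutator of the constraints is
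\begin{align}
 [T,wV+\hat U]=2uw\,T+2w'(V_1-V_2)V+2(\hat U'-d\,w)(V_1-V_2). \label{comm}
\end{align}

Suppose that the constraints are compatible. The right-hand side of (\ref{comm}) has order at most two, so the third-order symbol of $R\,T^{(+)}+R'H$ vanishes. The symbols of $T$ and $\bar\Box$ are non-proportional irreducible quadratic forms. It follows that $R$ and $R'$ have order zero.

At second order, the symbol of $w'(V_1-V_2)V$ must now be a combination of the symbols of $\Box_1$ and $\Box_2$. The former has rank at most two, while a non-zero combination of the latter has rank at least $d+1$. Hence $w$ is a constant $\kappa$, and $R=2\kappa u$, $R'=0$. The remaining term of (\ref{comm}) forces $\hat U=\kappa d\,u+\omega$. Since $\bar\Box W=\kappa(d+1)u$, this is (\ref{U}).

Conversely, for this $U$ the conjugated operator $H$ is $-\bar\Box+\kappa B+\omega$, and (\ref{intertwine}) follows from (\ref{B}). This proves (I).

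\section{Eigenvalue problem of $A$}

Put $b=p+\frac12$. In the variable $v$, the operator in (\ref{A}) is
\begin{align}
 A=v\partial_v^2+b\,\partial_v+\left[(v\partial_v+p)^2-\kappa(4v\partial_v+2a)-\mu^2\right]-4\kappa v(v\partial_v+a).
\end{align}
Let $\tilde A$ be obtained by interchanging $a$ and $b$ outside the square bracket. With $c_j=(j+p)^2-\kappa(4j+2a)-\mu^2$, we have
\begin{align}
 Av^j&=j(j+b-1)v^{j-1}+c_jv^j-4\kappa(j+a)v^{j+1},\\
 \tilde Av^j&=j(j+a-1)v^{j-1}+c_jv^j-4\kappa(j+b)v^{j+1}.
\end{align}
Both equations have regular singular points at $v=0,-1$ and an irregular one of rank one at infinity. There each has one solution with a differentiable power-like asymptotic expansion, and one growing like a power times $e^{4\kappa v}$ \cite{Olver}. Since $a>0$, the equation $\tilde A\chi=0$ has a unique analytic solution with $\chi(0)=1$.

We first relate $\chi$ to (\ref{radial}). For $v=\sinh^2(\rho/2)$ one finds $\tilde A=\mathcal D-\kappa[\mathcal D,\cosh\rho]-\mu^2$, where
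\begin{align}
 \mathcal D=\partial_\rho^2+\left[(\gamma+\tfrac12)\coth\tfrac\rho2+(\tfrac12-\nu)\tanh\tfrac\rho2\right]\partial_\rho+p^2.
\end{align}
Therefore $e^{-\kappa\cosh\rho}\tilde Ae^{\kappa\cosh\rho}=\mathcal D-\kappa^2\sinh^2\rho-\mu^2$. The function
\begin{align}
 \psi=\sinh^{\gamma+1/2}\tfrac\rho2\;\cosh^{1/2-\nu}\tfrac\rho2\;e^{-\kappa\cosh\rho}\chi
\end{align}
then satisfies
\begin{align}
 \psi''=\left[\frac{\gamma^2-\frac14}{4\sinh^2(\rho/2)}-\frac{\nu^2-\frac14}{4\cosh^2(\rho/2)}+\kappa^2\sinh^2\rho+\mu^2\right]\psi .
\end{align}
This is (\ref{radial}) with $\Lambda=\nu^2-\gamma^2$, and $\psi$ decays exactly when $\chi$ is tempered. It remains to prove that $A$ has a non-zero tempered solution if and only if $\chi$ is tempered.

Define the Euler transform
\begin{align}
 (\mathcal E\chi)(v)=\langle\beta_{a,b-a}(\lambda),\chi(\lambda v)\rangle,\qquad
 \mathcal Ev^j=E_jv^j,\quad E_j=\frac{(a)_j}{\Gamma(j+b)}.
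\end{align}
The identity $(j+b)E_{j+1}=(j+a)E_j$ holds for every complex $b$ and gives $A\mathcal E=\mathcal E\tilde A$. Because the distributions (\ref{beta}) have finite order and support in $[0,1]$, $\mathcal E\chi$ is tempered whenever $\chi$ is.

Conversely, suppose that $\mathcal E\chi$ is tempered. Choose an integer $J\ge0$ with $\mathrm{Re}(J+b)>0$, and write $\mathcal E\chi$ as a polynomial of degree below $J$ plus $v^JG(v)$. Then $G$ is tempered. Comparison of Taylor coefficients shows that, up to a polynomial,
\begin{align}
 \chi(v)=\Gamma(a)\Gamma(J+b)\,v^J\langle\beta_{J+b,a-b}(\lambda),G(\lambda v)\rangle .
\end{align}
So $\chi$ is tempered as well. We now distinguish three cases.

If $b\notin\{0,-1,-2,\dots\}$, the analytic solutions of $Ag=0$ form the line spanned by $\mathcal E\chi\neq0$, and the claim follows.

Otherwise $b=1-K$ with $K\ge1$, that is, $\Delta=s+d-1+2K$. Then $\tilde A$ preserves the polynomials of degree below $K$, and the first $K$ equations in $Ag=0$ involve only the first $K$ Taylor coefficients of $g$. The two resulting tridiagonal matrices have the same diagonal and the same products of opposite off-diagonal entries. Their common determinant is the $P_K$ of (\ref{P}).

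If $P_K\neq0$, every analytic solution of $Ag=0$ is $O(v^K)$, so these solutions again form a line. The kernel of $\mathcal E$ consists of the polynomials of degree below $K$, and $\chi$ is not one of them. Thus $\mathcal E\chi$ spans that line, and the claim follows as before.

If $P_K=0$, then $\chi$ is a polynomial and hence tempered. In this case $Ag=0$ has two independent power-series solutions, one starting with a null vector of the matrix and one starting with $v^K$. They converge because $v=0$ is a regular singular point. All solutions are therefore analytic at $v=0$, and the one that is power-like at infinity is tempered. This completes the proof.

The last case shows that $P_K=0$ always gives a bound primary. If a bound primary existed with $P_K\ne0$, it would have $g=O(t^{2K})$. Then (\ref{swap}) would produce an even bound primary with $s'=s+2K$ and $\Delta'=s+d-1<s'+d-2$, which is impossible for $\omega>\omega_c$. This proves the criterion stated after (\ref{P}).

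\section{Estimates of the levels}

Problem (\ref{radial}) belongs to the quadratic form and norm
\begin{align}
 Q[\psi]=\int_0^\infty\!d\rho\left\{|\psi'|^2+\left[\frac{\gamma^2-\frac14}{\sinh^2\rho}+\kappa^2\sinh^2\rho+\mu^2\right]|\psi|^2\right\},\quad
 \|\psi\|^2=\int_0^\infty\!\frac{|\psi|^2d\rho}{4\cosh^2(\rho/2)},
\end{align}
with $Q$ closed from $C_c^\infty(0,\infty)$. Since $\gamma\ge\frac12$, the form $Q+C\|\cdot\|^2$ with large $C$ dominates a positive multiple of $\int(|\psi'|^2+\cosh^2\!\rho\,|\psi|^2)d\rho$. Its domain is therefore compactly embedded, and the spectrum is discrete and given by the min-max principle. The condition at $\rho=0$ makes each eigenvalue simple. The lowest eigenvalue is a finite infimum of increasing affine functions of $\omega$. It is thus concave and continuous, and tends to $-\infty$ with $\omega$.

To prove (\ref{bounds}), put $\xi=\tanh^2(\rho/2)$ and use
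\begin{align}
 \kappa^2\sinh^2\rho+\mu^2=m^2-\frac{16\kappa^2}{4\cosh^2(\rho/2)}+\frac{4\kappa^2\xi^2(2-\xi)}{(1-\xi)^2}. \label{split}
\end{align}
Let $Q_m$ be the form $Q$ with $(\kappa,\mu)$ replaced by $(0,m)$. Its eigenfunctions and eigenvalues are
\begin{align}
 \xi^{(2\gamma+1)/4}(1-\xi)^m\,{}_2F_1(-n,\,n+a+2m;\,a;\,\xi),\qquad (2m+2n+a)^2-\gamma^2.
\end{align}
They are complete, since the hypergeometric factors are the Jacobi polynomials for the weight $\xi^\gamma(1-\xi)^{2m}$. The last term of (\ref{split}) is non-negative, so the min-max principle gives $\nu_{n,s}^2\ge(2m+2n+a)^2-16\kappa^2$. This is the lower bound in (\ref{bounds}).

For $m>1$ the first $n+1$ eigenfunctions of $Q_m$ lie in the domain of $Q$. Using their span as a trial space gives the upper bound, with
\begin{align}
 C_{n,s}(m)=16\max_{\deg \Pi\le n}\frac{\int_0^1\xi^{\gamma+2}(2-\xi)(1-\xi)^{2m-3}\,|\Pi(\xi)|^2d\xi}{\int_0^1\xi^\gamma(1-\xi)^{2m}\,|\Pi(\xi)|^2d\xi},
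\end{align}
where $\Pi$ runs over non-zero polynomials. After the rescaling $\xi\to\xi/2m$ and extraction of overall powers of $m$, both Gram matrices converge to positive definite Laguerre ones. The numerator carries two extra powers of $\xi$, so $C_{n,s}=O(m^{-2})$.

Now let $\kappa\to0$ at fixed $\mu>0$. We have $Q\ge Q_\mu$. In the other direction, the first $n+1$ eigenfunctions of $Q_\mu$ can be approximated in its form norm by functions of compact support, on which $Q-Q_\mu\to0$. Hence $\nu_{n,s}$ decreases to $2\mu+2n+a$, and $p$ increases to $-\mu-n$.

To control $g$, note that $Y=(\sinh t)^pe^{-\kappa\cosh t}g$ obeys
\begin{align}
 Y''=\left[\frac{p(p-1)}{\sinh^2t}+\kappa^2\sinh^2t+\kappa(\gamma+\nu)\cosh t+\mu^2\right]Y
\end{align}
and decays at infinity. The bracket is positive. With the normalization $Y(1)=1$, the function $Y$ is therefore positive, decreasing and convex, so that $|Y(2)|\le1$ and $|Y'(2)|\le1$. Every sequence $\kappa\to0$ thus has a subsequence along which $Y$ converges to a solution of the limiting equation. This solution is bounded on $[1,\infty)$ and equals one at $t=1$. Since $\mu>0$ there is only one such solution, and substitution shows that it is proportional to $(\sinh t)^{-\mu-n}g^{(0)}$, with $g^{(0)}$ as in (\ref{g0}).

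Continuous dependence on parameters extends the convergence of $g$ along complex paths avoiding $v=0,-1$. Each $g$ is analytic at $v=0$, so Cauchy's formula extends the convergence to a disc around that point. Thus $g$ converges locally uniformly on the cut plane, and we may pass to the limit in (\ref{f}).

Finally we prove (\ref{largespin}). The potential part of $Q[\psi]/\|\psi\|^2$ is a weighted mean of
\begin{align}
 2(\cosh\rho+1)\left[\frac{\gamma^2-\frac14}{\sinh^2\rho}+\kappa^2\sinh^2\rho+\mu^2\right].
\end{align}
Setting $\cosh\rho=\sqrt\gamma\,\zeta$ shows that the minimum of this function is asymptotic to
\begin{align}
 2\gamma^{3/2}\min_{\zeta>0}\left(\zeta^{-1}+\kappa^2\zeta^3\right)=8\cdot3^{-3/4}\kappa^{1/2}\gamma^{3/2}.
\end{align}
The minimum is a lower bound for $\Lambda_{n,s}$. For an upper bound, take $n+1$ independent trial functions of fixed shape, supported in a $\rho$-interval of fixed length around the minimum. Their kinetic contribution is $O(\sqrt\gamma)$. Letting $\gamma\to\infty$ and then shrinking the interval gives $\Lambda_{n,s}\sim8\cdot3^{-3/4}\kappa^{1/2}\gamma^{3/2}$. Since $\nu-\gamma=\Lambda/(\nu+\gamma)$, this yields (\ref{largespin}).

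\end{document}
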